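\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\d{\delta} \def\e{\varepsilon}
\def\O{\Omega} \def\lg{\langle} \def\rg{\rangle}
\def\PSL{{\rm PSL}} \def\PGL{{\rm PGL}} \def\PSU{{\rm PSU}} \def\PGU{{\rm PGU}}
\def\SU{{\rm SU}} \def\SO{{\rm SO}} \def\Sz{{\rm Sz}} \def\Ree{{\rm Ree}}
\def\Aut{{\rm Aut}} \def\soc{{\rm soc}} \def\N{{\rm N}} \def\C{{\rm C}} \def\Z{{\rm Z}}
\def\ZZ{\mathbb{Z}} \def\FF{\mathbb{F}}
\def\bA{\mathbf{A}} \def\bD{\mathbf{D}} \def\bG{\mathbf{G}} \def\bH{\mathbf{H}}
\def\bJ{\mathbf{J}} \def\bK{\mathbf{K}} \def\bL{\mathbf{L}} \def\bN{\mathbf{N}}
\def\bP{\mathbf{P}} \def\bQ{\mathbf{Q}} \def\bR{\mathbf{R}} \def\bS{\mathbf{S}} \def\bU{\mathbf{U}}
\def\qed{\hfill $\Box$\par\medskip} \def\demo{\noindent{\bf Proof}\hskip10pt}

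\begin{document}
\begin{center}
{\bf\large The Burness-Giudici Conjecture on Primitive Groups\\ of Lie Rank One and of Exceptional Type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Saxl graph of a permutation group of base size two joins two points when their pointwise stabilizer is trivial. The conjecture of Burness and Giudici, that any two vertices have a common neighbor if the group is primitive, is open for almost simple groups. We prove it for all groups with socle $\Ree(q)$ or $\Sz(q)$ by settling the case left by Chen and Du. The same spectral method applies to $\PSU(3,q)$ and, together with earlier work, gives the conjecture for every socle of Lie rank one. We also prove it for all but finitely many groups whose socle is an exceptional group of Lie type in odd characteristic.
\end{abstract}

\noindent{\bf Keywords} Saxl graph, base size, group of Lie type, quasirandom group

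\section{Introduction}
Let $G$ be a transitive permutation group on a finite set $\O$. A subset of $\O$ is a \emph{base} if only the identity fixes all of its points, and $b(G)$ denotes the least size of a base. When $b(G)=2$, the bases of size two are the edges of the \emph{Saxl graph} $\Sigma(G)$. This graph is due to Burness and Giudici \cite{BG}, who posed the following problem.

\begin{conj}$($BG-Conjecture$)$
Any two vertices of $\Sigma(G)$ have a common neighbor whenever $G$ is primitive and $b(G)=2$.
\end{conj}

Rizzoli and Thomas \cite{RT} disproved this statement for groups of affine, product and twisted wreath type. They conjecture that it is true for almost simple groups, and their computer search found no non-affine counterexample of degree at most $10^8$.

Let $G$ be almost simple, with socle $T$ and point stabilizer $M$, and put $M_0=M\cap T$. Burness and Huang \cite{BH} proved the conjecture for soluble $M$ and, extending \cite{CD1}, for $T=\PSL(2,q)$. Chen and Du \cite{CD} proved it for $T=\Sz(q)$ and $\Ree(q)$, unless $T=\Ree(q)\ne G$ and $M_0\cong\ZZ_2\times\PSL(2,q)$. Chen, Du and Li \cite{CDL1,CDL} proved it for $T=\PSU(3,q)$, unless $G\ne T$, $M_0\cong\SO(3,q)$, and $q<17^2$ (if $3\nmid q+1$) or $q<45^2$ (if $3\mid q+1$). In both remaining families only about a third of all pairs are bases, so the valency alone does not force a common neighbor.

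Our first result removes the exception from the main theorem of \cite{CD}.

\begin{theorem}\label{main}
The BG-Conjecture holds for every primitive group $G$ with $b(G)=2$ and socle $\Sz(q)$ or $\Ree(q)$. If $T=\Ree(q)$ with $q\ge27$ and $M_0\cong\ZZ_2\times\PSL(2,q)$, then the number of common neighbors of any two distinct vertices exceeds $|\O|/40$, and it equals $(\frac19+O(q^{-1/4}))|\O|$.
\end{theorem}

We then treat the unitary family in all degrees greater than $10^8$. With the results quoted above, this finishes the rank-one case.

\begin{theorem}\label{rankone}
The BG-Conjecture holds for every primitive group $G$ with $b(G)=2$ and socle $\PSL(2,q)$, $\PSU(3,q)$, $\Sz(q)$ or $\Ree(q)$.
\end{theorem}

The computation in \cite{RT} is used only here, for $M_0\cong\SO(3,q)$ with $q\le47$. Our last result concerns higher ranks.

\begin{theorem}\label{exceptional}
There is an absolute constant $q_1$ such that, for all odd $q\ge q_1$, the BG-Conjecture holds for every primitive group $G$ with $b(G)=2$ and socle $G_2(q)$, ${}^3D_4(q)$, $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ or $E_8(q)$.
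\end{theorem}

We do not compute $q_1$. In higher rank we do not treat characteristic two or the classical groups. The three theorems are proved in Sections 3, 4 and 5, respectively.

\section{Preliminary Results}
Let a finite group $T$ act transitively on $\O$. An \emph{invariant family of density $\d$}, where $0<\d<1$, consists of subsets $\Delta(\a)\subseteq\O$ of size $\d|\O|$ with $\Delta(\a^g)=\Delta(\a)^g$ for all $\a\in\O$ and $g\in T$. Give $\O$ the uniform probability measure, and set
$$v_\a=1_{\Delta(\a)}-\d,\qquad \rho(\a,\b)=\frac{\lg v_\a,v_\b\rg}{\d(1-\d)}.$$
Then $\rho$ is symmetric and $T$-invariant, $\rho(\a,\a)=1$, and
\begin{equation}\label{count}
|\Delta(\a)\cap\Delta(\b)|=\d\bigl(\d+(1-\d)\rho(\a,\b)\bigr)|\O|.
\end{equation}
So the two sets meet as soon as $\rho(\a,\b)>-\d/(1-\d)$.

For $K\le T$, let $P_K$ be the orthogonal projection of a unitary $T$-module onto its $K$-fixed vectors. For an irreducible module $\pi$, let $\e_\pi=\e_\pi(\a,\b)$ be the norm of $P_{T_\a}P_{T_\b}$ on $\pi$. Since $v_\a$ is fixed by $T_\a$ and orthogonal to the constants,
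\begin{equation}\label{angle}
|\rho(\a,\b)|\le\max_\pi\e_\pi(\a,\b),
\end{equation}
where $\pi$ runs over the nontrivial constituents of $L^2(\O)$.

Parts (i) and (ii) below adapt the multiplicity argument of Sarnak and Xue \cite{SX} and Gowers \cite{Go}. Part (iii) is the argument behind Hoffman's eigenvalue bound.

\begin{lem}\label{spectral}
Let $\mathcal O=(\a,\b)^T$ and $k=|\b^{T_\a}|$. Let $w(\a',\a'')$ be the number of $\g$ with $(\a',\g),(\a'',\g)\in\mathcal O$.
\begin{enumerate}
\item[\rm(i)] We have $\e_\pi^2\le|\O|/(k\dim\pi)$.
\item[\rm(ii)] Suppose that $w=w_1+w_2$, with $w_1,w_2$ nonnegative, symmetric and $T$-invariant. If the row sums of $w_1$ are at most $sk$ and $w_2\le\mu$, then $\e_\pi^2\le\bigl(s+\sqrt{\mu|\O|/\dim\pi}\,\bigr)/k$.
\item[\rm(iii)] Suppose that a graph on a subset of $\O$ is regular of valency $e>0$, with least eigenvalue $\lambda$, and that $\rho$ takes the value $\rho(\a,\b)$ on all of its edges. Then $\rho(\a,\b)\ge\lambda/e$.
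\end{enumerate}
\end{lem}
\demo Let $A$ be the adjacency operator of $\mathcal O$, and write $\b=\a^h$. The $T$-homomorphisms $\pi\to L^2(\O)$ are the maps $\Phi_u$ given by $\Phi_u(y)(\a^g)=\lg y,ug\rg$, where $u$ is fixed by $T_\a$. We have $A\Phi_u=k\Phi_{u'}$ with $u'=P_{T_\a}(uh)$. By Schur orthogonality, $AA^*$ therefore has norm $k^2\e_\pi^2$ on the $\pi$-isotypic component of $L^2(\O)$.

On this component, each eigenvalue of a self-adjoint operator commuting with $T$ has multiplicity at least $\dim\pi$. As $AA^*$ has trace $k|\O|$, we get (i). The matrix of $AA^*$ is $w$. The matrix $w_1$ has norm at most $sk$, and the square of the matrix $w_2$ has trace at most $\mu k^2|\O|$. This gives (ii).

For (iii), the sum of $\lg v_\g,v_{\g'}\rg$ over all ordered edges $(\g,\g')$ is at least $\lambda\sum_\g\|v_\g\|^2$.
\qed

A base for $G$ is a base for each of its subgroups. Hence, when constructing common neighbors, we may enlarge $G$.

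\section{Groups with $\soc(G)=\Ree(q)$}
By \cite[Theorem 1.2]{CD}, to prove Theorem~\ref{main} we may assume that $T=\Ree(q)$, where $q=3^m\ge27$, and $M_0\cong\ZZ_2\times\PSL(2,q)$. We identify $\O$ with the unique class of involutions of $T$. Thus $|\O|=q^2(q^2-q+1)$ and $|M_0|=q(q^2-1)$. Put $r=\sqrt{3q}$.

\subsection{Preliminaries for $\Ree(q)$}
Parts (i) and (ii) below are in \cite{Wa}; see also \cite[Section 3.1]{CD}. Part (iii) is \cite[Lemma 3.6]{CD} and the list of suborbits in its proof.

\begin{prop}\label{reefacts}
\begin{enumerate}
\item[\rm(i)] $T$ has cyclic Hall subgroups $A_\pm$ of order $q\pm r+1$. Each is the centralizer of its nonidentity elements, and $\N_T(A_\pm)=A_\pm\rtimes\ZZ_6$ is a Frobenius group.
\item[\rm(ii)] A Sylow $2$-subgroup is $\ZZ_2^3$, and its normalizer induces $\ZZ_7\rtimes\ZZ_3$ on it. An involution normalizing a Sylow $3$-subgroup $Q$ inverts $\Z(Q)$, which has order $q$, and centralizes a subgroup of $Q$ of order $q$.
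\item[\rm(iii)] $T$ has $\frac q3+1$ regular suborbits on $\O$. For distinct $a,b\in\O$, either $|T_a\cap T_b|\le4$, or $ab=ba$, or $|T_a\cap T_b|=q$. The pairs of the last kind form a single $T$-orbit.
\end{enumerate}
\end{prop}

\begin{lem}\label{degree}
Every nontrivial constituent of $L^2(\O)$ has degree at least $r(q-1)(q-r+1)/6$, which exceeds $q^2-q+1$.
\end{lem}
\demo By Ward's character table \cite{Wa}, the only nontrivial irreducible character of smaller degree is $\xi_2$, of degree $q^2-q+1$. It takes the value $-1$ on all elements of even order. On the nonidentity elements of odd order of $R=\PSL(2,q)<M_0$, it takes the value $3$ if the order divides $q+1$, and $1$ otherwise. Its sum over $R$ is therefore
$$(q^2-q+1)+(q^2-1)-\tfrac{q(q-1)}2+\tfrac{q(q+1)(q-3)}4+(3-1)\tfrac{q(q-1)(q-3)}8=|R|.$$
Its sum over $M_0\setminus R$ is $-|R|$. So $\xi_2$ is not a constituent.
\qed

\subsection{Actions with $M_0\cong\ZZ_2\times\PSL(2,q)$}
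The common neighbors constructed in \cite{CD} come from intersecting blocks of the Ree unital. In the presence of field automorphisms we use the subgroups $A_\pm$ instead.

The nonidentity elements of $A_+$ and $A_-$ represent $\frac{q+r}6+\frac{q-r}6=\frac q3$ classes of $T$. Call such a class \emph{good} if its stabilizer in $\Aut(T)/T$ is trivial, and put
$$\Delta(a)=\{c\in\O\mid ac\text{ lies in a good class}\}.$$

\begin{lem}\label{reedensity}
If $c\in\Delta(a)$, then $\{a,c\}$ is a base for $\Aut(T)$. The density of $\Delta$ is $\d=\frac13+O(q^{-2/3})$. Moreover, $\d>\frac13$ if $q=27$, and $\d>0.32$ if $q\ge243$.
\end{lem}
\demo Let $x=ac$ lie in a good class. Then $A=\C_{\Aut(T)}(x)$ is conjugate to $A_+$ or $A_-$. The involution $a$ inverts $x$, so it normalizes and inverts $A$. As $|A|$ is odd, $\{a,c\}$ is a base.

Exactly $|A|$ involutions invert $x$, and $|x^T|=|T|/|A|$. So each good class accounts for $|T|$ ordered pairs $(a,c)$, and hence for $|M_0|$ points of $\Delta(a)$. If there are $N$ good classes, then
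$$\d=\frac Nq\cdot\frac{q^2-1}{q^2-q+1}>\frac Nq.$$

Let $\sigma$ be the special isogeny of the algebraic group $G_2$ in characteristic $3$. Then $T$ is the fixed group of $\sigma^m$, and $\Aut(T)=T\lg\sigma\rg$. If $x^T$ is not good, it is stable under $\sigma^{m/\ell}$ for a prime $\ell\mid m$. By the Lang-Steinberg theorem, the $G_2$-class of $x$ then meets $\Ree(q^{1/\ell})$. This group has $q^{1/\ell}$ semisimple classes, and distinct semisimple classes of $T$ do not fuse in $G_2$. Hence
$$\frac q3\ge N\ge\frac q3-\sum_{\ell\mid m}q^{1/\ell}.$$
The sum is $3$ for $m=5$, and at most $\frac32q^{1/3}$ in general. So it is at most $q/81$ for $m\ge5$, which gives $\d>26/81>0.32$. For $q=27$ all nine classes are good, because $|A_+||A_-|=37\cdot19$ is coprime to $|\Ree(3)|=1512$.
\qed

\subsection{The proof of Theorem~\ref{main}}
Let $a,b\in\O$ be distinct. We follow the three cases of Proposition~\ref{reefacts}(iii).

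\medskip\noindent{\bf Case 1: $|T_a\cap T_b|\le4$.} Here $k\ge q(q^2-1)/4$. By (\ref{angle}) and Lemmas~\ref{spectral}(i) and~\ref{degree}, we have $\rho(a,b)^2\le4q/(q^2-1)$. Thus $|\rho(a,b)|<0.386$ for $q=27$, and $|\rho(a,b)|<\frac16$ for $q\ge243$.

\medskip\noindent{\bf Case 2: $ab=ba$.} Take a Sylow $2$-subgroup containing $a$ and $b$. The group $\ZZ_7\rtimes\ZZ_3$ is transitive on the unordered pairs of its seven involutions. Lemma~\ref{spectral}(iii), applied to the complete graph on them, gives $\rho(a,b)\ge-\frac16$.

\medskip\noindent{\bf Case 3: $|T_a\cap T_b|=q$.} Let $Q$ be a Sylow $3$-subgroup normalized by $a$. The coset $a\Z(Q)$ consists of $q$ involutions, all centralized by $\C_Q(a)$. So every pair of them lies in $(a,b)^T$, and Lemma~\ref{spectral}(iii) gives $\rho(a,b)\ge-1/(q-1)$.

\medskip
By (\ref{count}) and Lemma~\ref{reedensity}, the proportion of common neighbors of $a$ and $b$ is at least
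$$\tfrac13\left(\tfrac13-\tfrac23\cdot0.386\right)\ \text{ if } q=27,\qquad 0.32\left(0.32-\tfrac{0.68}6\right)\ \text{ if } q\ge243.$$
Both numbers exceed $\frac1{40}$.

In all three cases $k\ge q(q-1)/2$. So Lemmas~\ref{spectral}(i) and~\ref{degree} also give $\rho(a,b)=O(q^{-1/4})$. By Proposition~\ref{reefacts}(iii), only $O(q^{-2/3})|\O|$ neighbors of $a$ lie outside $\Delta(a)$. The asymptotic formula now follows from (\ref{count}).
\qed

\section{Groups with $\soc(G)=\PSU(3,q)$}
Let $T=\PSU(3,q)$ and $M_0=\SO(3,q)$, where $q=p^m$ is odd, and put $d=(3,q+1)$. Then $|\O|=q^2(q^3+1)/d$. Throughout this section we assume that $|\O|>10^8$. This means that $d=1$ and $q\ge43$, or $d=3$ and $q\ge53$.

\subsection{Preliminaries for $\PSU(3,q)$}
Give $V=\FF_{q^2}^3$ the standard Hermitian form $h$, and let $f$ raise matrix entries to the power $p$. We may take $G=T\lg f\rg$ and $M=\C_G(a)$, where $a=f^m$. We identify $\O$ with $a^T$.

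Each $b\in\O$ is induced by a semilinear involution of $V$. Its fixed vectors form a $3$-dimensional $\FF_q$-space $W_b$, which spans $V$ and on which $h$ takes values in $\FF_q$. The point $b$ determines $W_b$ up to a scalar, and $T_b$ is the image of $\SO(W_b)$. We take $W_a=\FF_q^3$. The element $ab\in T$ has $d$ lifts to $\SU(3,q)$. Each lift is inverted by $a$, and so is a symmetric matrix.

By \cite{SF,TZ}, a nontrivial irreducible $T$-module $\pi$ either occurs in the restriction to $\SU(3,q)$ of a Weil representation of ${\rm Sp}(6,q)$, or has degree at least $(q-1)(q^2-q+1)/d$. In the second case we call $\pi$ \emph{large}, and then
\begin{equation}\label{large}
|\O|/\dim\pi\le q^2(q+1)/(q-1).
\end{equation}

\begin{lem}\label{weil}
If $\pi$ occurs in the Weil representation and $b\ne a$, then $\e_\pi(a,b)\le(2\sqrt q+1)/(q-\sqrt q)<0.4$.
\end{lem}
\demo Regard $V$ as a symplectic $\FF_q$-space with the form ${\rm Tr}(\theta h)$, where $\theta^q=-\theta\ne0$. We use the following properties of the Weil representation, which are read off from its Schr\"odinger model \cite{Ge}.
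\begin{itemize}
\item Each Lagrangian subspace $L$, viewed in the Heisenberg group, fixes a unique line. For a unit vector $e_L$ on this line, $|\lg e_L,e_{L'}\rg|=q^{(\dim(L\cap L')-3)/2}$.
\item An element which stabilizes $L$ and has determinant $1$ on it fixes $e_L$.
\item A group of such elements which also stabilizes a Lagrangian complement $L'$ acts as it does on the permutation module $\mathbb C[L']$.
\end{itemize}
The group $\SO(W_a)$ stabilizes the $q+1$ pairwise complementary Lagrangians $\lambda W_a$, where $\lambda\in\FF_{q^2}^*/\FF_q^*$, and has $q+1$ orbits on the vectors of each. So its fixed space has dimension $q+1$ and contains the vectors $e_{\lambda W_a}$. Their Gram matrix has least eigenvalue at least $1-q\cdot q^{-3/2}>0$, so they form a basis. The same holds for $b$.

The spaces $W_a\cap\mu W_b$ lie in distinct eigenspaces of a lift of $ab$. Hence their dimensions are at most $2$ and have sum at most $3$. It follows that the row and column sums of the matrix $(|\lg e_{\lambda W_a},e_{\mu W_b}\rg|)$ are at most
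$$q^{-1/2}+q^{-1}+(q-1)q^{-3/2}\le2q^{-1/2}+q^{-1}.$$
Therefore $\e_\pi\le(2q^{-1/2}+q^{-1})/(1-q^{-1/2})$.
\qed

\subsection{Actions with $M_0\cong\SO(3,q)$}
The group $T$ has one class of cyclic subgroups $S$ of order $s=(q^2-q+1)/d$. Here $(s,6)=1$, $|\N_T(S):S|=3$, and $\C_T(x)=S$ for $1\ne x\in S$. So $S\setminus\{1\}$ meets $(s-1)/3$ classes of $T$. Call one of them \emph{good} if its stabilizer in $\lg f\rg$ is trivial, and let $\Delta(a)$ consist of the $c\in\O$ with $ac$ in a good class.

\begin{lem}\label{udensity}
If $c\in\Delta(a)$, then $\{a,c\}$ is a base for $G$. The density $\d$ of $\Delta$ satisfies $\d/(1-\d)>0.47$, and $\d/(1-\d)>0.485$ if $q=53$.
\end{lem}
\demo Identify $V$ with $\FF_{q^6}$, with the form ${\rm Tr}_{\FF_{q^6}/\FF_{q^2}}(uv^{q^3})$ and with $S$ induced by multiplications. The semilinear involution $v\mapsto v^{q^3}$ inverts $S$, and the automorphism it induces is $\PGU(3,q)$-conjugate to $a$. So we may choose $S$ inverted by $a$.

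The elements of $Ta$ inverting a given $x\in S\setminus\{1\}$ form the coset $aS=a^S$. They all invert $S$. As in Lemma~\ref{reedensity}, each good class therefore contributes $|M_0|$ points to $\Delta(a)$, and each of these forms a base with $a$. If there are $N$ good classes, then $\d=N(q-1)/(qs)$.

No class in question is fixed by $f^m$, since $x$ is not conjugate to $x^{-1}$ in $T$. The class of $x$ is determined by the trace of its lift of order dividing $s$. So at most $q^{2/\ell}$ classes are fixed by $f^{2m/\ell}$, for an odd prime $\ell\mid m$.

If $m$ is a power of $2$, we get $\d=\frac13(1-\frac1q)(1-\frac1s)>0.32$. Otherwise $q\ge125$ and $\sum_\ell q^{2/\ell}\le\frac98q^{2/3}$. Since $s\ge q(q-1)/3$, we then have
$$\d\ge\frac{q-1}{3q}-\frac3{q^2}\left(\frac13+\frac98q^{2/3}\right)>0.32.$$
Thus $\d/(1-\d)>0.47$. For $q=53$ we have $s=919$ and $N=306$, so $\d/(1-\d)=15912/32795>0.485$.
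\qed

\begin{theorem}\label{unitary}
If $T=\PSU(3,q)$, $M_0=\SO(3,q)$ and $|\O|>10^8$, then any two vertices of $\Sigma(G)$ have a common neighbor.
\end{theorem}
\demo Let $b\ne a$, and let $x\in\SU(3,q)$ be a lift of $ab$. We must show that $\rho(a,b)>-\d/(1-\d)$. By (\ref{angle}) and Lemma~\ref{weil}, this holds if $\e_\pi<\d/(1-\d)$ for all large $\pi$.

\medskip\noindent{\bf Case 1: the minimal polynomial of $x$ has degree $3$.}
An element $g\in\SO(3,q)$ fixing $b$ conjugates $x$ to one of the $d$ lifts of $ab$. If $g$ commutes with $x$, then $g\in\FF_{q^2}[x]$. So $g$ is both symmetric and orthogonal, and $g^2=1$. The algebra $\FF_{q^2}[x]$ has at most four such elements of determinant $1$. Hence $|T_a\cap T_b|\le4d$.

By Lemma~\ref{spectral}(i) and (\ref{large}), $\e_\pi^2\le4dq/(q-1)^2$ for large $\pi$. This gives $\e_\pi<0.485$ for $q=53$, and $\e_\pi<0.46$ for all other $q$ in our range. Lemma~\ref{udensity} finishes this case.

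\medskip
In the remaining cases $x$ has a $2$-dimensional eigenspace, say for the eigenvalue $\nu$. As $a$ inverts $x$, we have $\nu^{q+1}=1$, and the image of $x-\nu$ is $a$-invariant. Hence $\nu^{-1}x=1+\kappa uu^{\top}$ for some column vector $u\in\FF_q^3$ and some $\kappa\ne0$.

\medskip\noindent{\bf Case 2: $u^\top u=0$.}
The unitary transvections $z_t=1+t\kappa uu^\top$, where $t\in\FF_q$, are inverted by $a$. So the $q$ points $az_t$ lie in $\O$, and they include $a$ and $b$. The transvections permute them by all translations of $t$, and the stabilizer of $\lg u\rg$ in $M_0$ multiplies $t$ by all nonzero squares. Hence $\rho$ is constant on the pairs whose parameters differ by plus or minus a nonzero square. These pairs form a complete graph or a Paley graph. Lemma~\ref{spectral}(iii) gives $\rho(a,b)\ge-1/(\sqrt q-1)>-0.2$.

\medskip\noindent{\bf Case 3: $u^\top u\ne0$.}
Let $\zeta=1+\kappa u^\top u\ne1$. For a nonisotropic vector $v$, let $R_v$ act as $\zeta$ on $\lg v\rg$ and trivially on $v^\perp$. Then $ab$ is induced by $R_u$, and $k=q(q\pm1)/2$.

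Let $(a,c)$ and $(a',c)$ lie in $(a,b)^T$. Then $ac$ and $a'c$ are induced by some $R_v$ and $R_{v'}$, where $v\in\FF_q^3$ and $c$ fixes both $\lg v\rg$ and $\lg v'\rg$. In Lemma~\ref{spectral}(ii), let $w_1$ count the $c$ for which $\lg v\rg$ and $\lg v'\rg$ are equal or orthogonal. For given $a$ and $c$ there are at most $q+2$ such points $\lg v'\rg$. So the row sums of $w_1$ are at most $(q+2)k$.

We claim that $w_2\le2d$. For $c$ counted by $w_2(a,a')$, the matrix $y=R_vR_{v'}^{-1}$ is one of the $d$ lifts of $aa'$. Fix $y$. The symmetric matrix $y-1$ has rank $2$ and image $\lg v,v'\rg$, so $v=(y-1)z$ for some $z$. The matrix
$$y-R_v=(y-1)\Bigl(1-\frac{\zeta-1}{v^\top v}\,zz^\top(y-1)\Bigr)$$
has rank $1$. So the second factor is singular, which means that
$$z^\top(y-1)(y-\zeta)z=0.$$
If $(y-1)(y-\zeta)=0$, then $1=\det y=\zeta^2$. In that case $R_v$, $R_{v'}$ and $y$ are involutions, so $v\perp v'$, which is excluded. Thus $z$ is a zero of a nonzero quadratic form on the plane $V/\ker(y-1)$. This leaves at most two choices for $\lg v\rg$, and hence for $c$. The claim follows.

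By Lemma~\ref{spectral}(ii) and (\ref{large}), every large $\pi$ satisfies
$$\e_\pi^2\le\frac2{q(q-1)}\left(q+2+q\sqrt{\frac{6(q+1)}{q-1}}\right)<0.17,$$
as $q\ge43$. So $\e_\pi<0.42$.
\qed

\subsection{The proof of Theorem~\ref{rankone}}
The socle $\PSL(2,q)$ is covered by \cite[Theorem 4.22]{BH}, and the socles $\Sz(q)$ and $\Ree(q)$ by Theorem~\ref{main}. For $\PSU(3,q)$, the results of \cite{CDL1,CDL} leave only $M_0\cong\SO(3,q)$. Apply \cite{RT} if $|\O|\le10^8$, and Theorem~\ref{unitary} otherwise.
\qed

\section{Groups with Exceptional Socle}
We now prove Theorem~\ref{exceptional}. By \cite{BH} we may assume that $M$ is insoluble. Throughout, $q$ is odd and sufficiently large, $b(G)=2$, and all implied constants are absolute. The special notation of Sections 3 and 4 is dropped.

\subsection{Preliminaries for the exceptional groups}
Write $T=(\bG^F)'$, where $\bG$ is a simple adjoint algebraic group of dimension $D$ and rank $r$, and $F$ is the Frobenius map of an $\FF_q$-structure. Adjoin graph automorphisms by setting $\bA=\bG.2$ for type $E_6$, $\bA=\bG.3$ for type $D_4$, and $\bA=\bG$ otherwise.

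A subgroup of $\Aut(T)$ of prime order $j$ that is not in $\bA^F$ will be called of \emph{field type}. It is generated by the restriction of a Steinberg endomorphism $\sigma$ with $\sigma^j=F$. Moreover, $j=O(\log q)$, $|\sigma^T|\asymp q^{D(1-1/j)}$, and the elements of order $j$ in $\bG^F\sigma$ are $\bG^F$-conjugate \cite[Proposition 4.9.1]{GLS}.

The next statement collects what we need from \cite{LS1,LS2,LS3,Kl}, including the additional subgroup $F_4<E_8$ in characteristic $3$ found in \cite{CST}.

\begin{prop}\label{maximal}
One of the following holds.
\begin{enumerate}
\item[\rm(a)] $|M_0|$ is bounded by an absolute constant.
\item[\rm(b)] $M=\C_G(\sigma)$, where $\sigma$ is a Steinberg endomorphism and $\sigma^\ell=F$ for a prime $\ell$.
\item[\rm(c)] $M_0=\bH\cap T$, where $\bH=\N_\bG(\bH^\circ)$ is a proper closed subgroup of positive dimension, stable under $F$ and $M$. Either $\bH$ is parabolic; or $\bG$ is exceptional and $\bH$ is a reductive maximal closed subgroup; or $(\bG,\bH^\circ)=(E_6,D_5T_1)$; or $\bG=D_4$ and $\bH^\circ$ is $G_2$, $A_1^4$, $A_2T_2$ or an irreducible $A_2$.
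\end{enumerate}
\end{prop}

The reductive subgroups in (c) are of finitely many types, and their weights on ${\rm Lie}(\bG)$ are bounded independently of the characteristic \cite{LS3}. Hence the varieties and maps below have \emph{bounded complexity}: they are defined by boundedly many polynomials of bounded degree in boundedly many variables. Such a variety of dimension $e$ has $O(q^e)$ rational points. If it is irreducible and $F$-stable, it has $(1+o(1))q^e$ of them, by the Lang-Weil estimate.

Call $\bH$ \emph{split symmetric} if $\bH=\C_\bG(a)$ for an involution $a\in\bA$ inverting a maximal torus. The corresponding pairs $(\bG,\bH^\circ)$ are
$$(G_2,A_1\tilde A_1),\ (D_4,A_1^4),\ (F_4,A_1C_3),\ (E_6,C_4),\ (E_7,A_7),\ (E_8,D_8).$$
In each case $2\dim\bH=D-r$, the subgroup $\bH^\circ$ is maximal connected, and $a$ is the only nonidentity element of $\bA$ centralizing $\bH^\circ$.

\begin{prop}\label{bgs}{\rm\cite[Theorem 7 and Section 2]{BGS}}
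Let $\bH^\circ$ be reductive.
\begin{enumerate}
\item[\rm(i)] Let $\bG$ be exceptional and let $\bH$ be maximal of positive dimension, other than $F_4<E_8$. If $(\bG,\bH^\circ)=(E_6,A_1A_5)$, then $\dim(\bH\cap\bH^g)>0$ for all $g$. Otherwise, if $\dim\bH\le D/2$ and $\bH$ is not split symmetric, then $\bH\cap\bH^g=1$ for generic $g\in\bG$.
\item[\rm(ii)] If $\dim(x^\bG\cap\bH)<\frac12\dim x^\bG$ for all $x\in\bH$ of prime order, then $\bH\cap\bH^g=1$ for generic $g\in\bG$.
\end{enumerate}
\end{prop}

The following lemma replaces the explicit estimates of the previous sections.

\begin{lem}\label{mixing}
Let $\bL$ be a simply connected simple algebraic group over $\FF_q$ of rank at most $8$. Suppose that it is generated by connected $F$-stable closed subgroups $\bK_1,\bK_2$ of bounded complexity. Then $\|P_{\bK_1^F}P_{\bK_2^F}\|=o(1)$ as $q\to\infty$, uniformly over the nontrivial irreducible representations $\pi$ of $\bL^F$.
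\end{lem}
\demo Put $j=\dim\bL$. The product map $(\bK_1\times\bK_2)^j\to\bL$ is dominant. Its fibers of more than the generic dimension lie in a proper closed subset of the source, which contains a proportion $O(1/q)$ of the rational points. So the image of the uniform measure is $\mu_1+\mu_2$, where $0\le\mu_1\le O(1/|\bL^F|)$ pointwise and $\mu_2\ge0$ has mass $O(1/q)$.

By Plancherel's formula and the bound $\dim\pi\ge(q-1)/2$ of \cite{LaS},
$$\|\pi(\mu_1)\|^2\le\frac{|\bL^F|}{\dim\pi}\sum_g\mu_1(g)^2=O(1/q).$$
Writing $P_i=P_{\bK_i^F}$, we obtain $\|P_1P_2\|^{2j}=\|(P_1P_2P_1)^j\|\le\|(P_1P_2)^j\|=O(q^{-1/2})$.
\qed

\subsection{Actions in which almost all pairs are bases}
An element $x\in G$ fixes a proportion $|x^T\cap M|/|x^T|$ of $\O$. As in the method of Liebeck and Shalev \cite{LSh}, we bound the proportion of pairs that are not bases by summing this ratio over the subgroups $\lg x\rg\le M$ of prime order.

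\begin{lem}\label{ab}
In cases {\rm(a)} and {\rm(b)}, a proportion $1-o(1)$ of all pairs are bases.
\end{lem}
\demo In (a), we have $|M|=O(\log q)$ and $|x^T|\ge q$ for $x\ne1$, which suffices.

In (b), suppose first that $\ell=2$. For $g\in T$, the element $y=\sigma^{-1}\sigma^g\in T$ is inverted by $\sigma$. So $\C_\bG(y)^\circ$ is $\sigma$-stable, and it has at least $\sqrt q-1>|\bG^F:T|$ fixed points. Some nonidentity element of $T$ therefore centralizes $\sigma$ and $\sigma^g$. This contradicts $b(G)=2$.

Let $\ell\ge3$ and $q_0=q^{1/\ell}$. The elements of prime order in $\bA^\sigma$ lie in $O(q_0^r)$ classes under $\bG$. A class of dimension $e$ contributes $O(q_0^{2e}q^{-e})$ to the sum, and $e>r$. Their total contribution is $O(q^{-1/3})$.

A subgroup of field type and order $j\ne\ell$ induces one of field type on $\bG^\sigma$. So $M$ has $O(q_0^{D(1-1/j)})$ of them, and they contribute $O(q^{-D/6})$. Those of order $\ell$ have the form $\lg h\sigma\rg$, with $h\in\bG^\sigma$ and $h^\ell=1$. There are $O(q_0^D)$ of these, and $O(q_0^{D-1})$ if $\ell=3$. As $|\sigma^T|\asymp q_0^{(\ell-1)D}$, they contribute $O(q^{-2/3})$. Summing over $j$ gives $o(1)$.
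\qed

\begin{lem}\label{field}
In case {\rm(c)}, we have $\dim\bH<D/2$, and $(\bG,\bH^\circ)$ is neither $(E_6,A_1A_5)$ nor $(D_4,G_2)$. The proportion of pairs fixed pointwise by a subgroup of field type is $o(1)$.
\end{lem}
\demo A connected $F$-stable group of positive dimension has at least $q-1>|\bG^F:T|$ rational points. Since $b(G)=2$, it follows that $\bH\cap\bH^g$ is finite for some $g$. This excludes $\dim\bH>D/2$, and no subgroup in (c) has dimension $D/2$. It excludes $A_1A_5$ by Proposition~\ref{bgs}(i). It also excludes $G_2<D_4$: this subgroup has codimension $7$ in a vector stabilizer $B_3$, and two conjugates of $B_3$ meet in dimension at least $15$.

For a fixed prime $j$, the endomorphisms $\sigma$ with $\sigma^j=F$ that normalize $\bH$ lie in $O(1)$ cosets of $(\bH^\circ)^F$. By the Lang-Steinberg theorem, those in one coset form a single $(\bH^\circ)^F$-class, of size $O(q^{(1-1/j)\dim\bH})$. They contribute $O(q^{-(1-1/j)(D-2\dim\bH)})=O(q^{-1/2})$. Now sum over $j$.
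\qed

\begin{lem}\label{generic}
In case {\rm(c)}, if $\bH$ is not split symmetric, then a proportion $1-o(1)$ of all pairs are bases.
\end{lem}
\demo Put $\bH^+=\N_\bA(\bH)$. By Lemma~\ref{field} and point counting, it suffices to show that $\bH^+\cap(\bH^+)^g=1$ for generic $g\in\bG$. A $\bG$-class of elements of prime order meets $\bH^+$ in finitely many $\bH^\circ$-classes. If all of these satisfy
\begin{equation}\label{half}
2\dim x^{\bH^\circ}<\dim x^\bG,
\end{equation}
then a dimension count shows that no element of the class fixes a generic pair in $\bG/\bH$. There are finitely many classes of elements of prime order in $\bA\setminus\bG$. So by Proposition~\ref{bgs} it remains to check (\ref{half}) in four situations.

(1) \emph{$\bH=F_4<E_8$ in characteristic $3$.} For semisimple $x$, we have $\dim x^\bH\le48$ and $\dim x^\bG\ge112$. An element of order $3$ is neither regular nor subregular in $\bH$, so $\dim x^\bH\le44$. Also $\dim x^\bG\ge92$, unless $x$ is a root element of $\bG$. In that case $x$ is a root element of $\bH$ \cite[Proposition 1.13]{LLS}, so $\dim x^\bH\le22$, while $\dim x^\bG=58$.

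(2) \emph{$\bG=E_6$ and $x$ is a graph involution.} Here $\bH^\circ$ is $D_4T_2$, $A_2^3$, $A_2G_2$, $G_2$ or $A_2$, and $\dim x^\bG$ is $42$ or $26$. We always have $\dim x^{\bH^\circ}\le\frac12(\dim\bH+{\rm rank}\,\bH)\le18$, which settles the first case.

In the second case $\C_\bG(x)=F_4$, and $x$ inverts no torus of dimension greater than $2$. To an involutory automorphism attach the pair consisting of the largest dimension of an inverted torus and the dimension of its class. These pairs are additive over invariant factors. They are $(1,7)$, $(2,12)$, $(3,15)$, $(4,16)$ for $D_4$; $(1,4)$, $(2,5)$ for $A_2$; $(2,8)$ for $G_2$ and for two interchanged factors $A_2$; and $(i,i)$ for a torus. Hence $\dim x^{\bH^\circ}\le12$.

(3) \emph{$\bG=D_4$ and $\bH^\circ=A_2T_2$.} The difference $\dim x^\bG-\dim x^{\bH^\circ}$ is at least the rank of $x-1$ on ${\rm Lie}(\bG)/{\rm Lie}(\bH)$. This space is a sum of six natural or dual $A_2$-modules, permuted regularly by $\bH^+/\bH^\circ\cong\ZZ_6$. If $x\notin\bH^\circ$, the rank is at least $9$ and $\dim x^{\bH^\circ}\le8$. If $x\in\bH^\circ$ is not central, then $\dim x^{\bH^\circ}$ is $4$ or $6$, and the rank is at least $6$ or $12$, respectively. For central $x$ there is nothing to check.

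(4) \emph{$\bG=D_4$ and $\bH^\circ=A_2$.} Now $\bH^+=\bH^\circ\times\lg\tau\rg$ for a triality $\tau$, so $\dim x^{\bH^\circ}\le6$. Classes of order $3$ outside $\bG$ have dimension at least $14$. The classes of prime order in $\bG$ of dimension at most $12$ are the root elements, three unipotent classes permuted cyclically by $\tau$, and semisimple classes with connected centralizer $A_3T_1$, which $\tau$ also moves. The class of $x\in\bH^\circ$ is $\tau$-stable. Finally, $x$ is not a root element of $\bG$, since a nontrivial unipotent element of $A_2$ does not act quadratically on the adjoint module in odd characteristic. So $\dim x^\bG>12$.
\qed

\subsection{Actions with $\bH$ split symmetric}
From now on $\bH=\C_\bG(a)$ is split symmetric. Since $\bH^\circ$ determines $a$, we have $a\in\bA^F$ and $M=\C_G(a)$. We identify $\O$ with $a^T$.

\begin{lem}\label{dense}
Unless $\bG=E_7$ and $\bG^F\le G$, any two vertices of $\Sigma(G)$ have a common neighbor.
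\end{lem}
\demo There is an $F$-stable maximal torus $\bS$ with $|\bS^F\cap G|$ odd. In terms of cyclotomic polynomials evaluated at $q$, take $|\bS^F|$ to be $\Phi_6$ for $G_2$, $\Phi_{12}$ for ${}^3D_4$ and $F_4$, $\Phi_9$ for $E_6$, $\Phi_{18}$ for ${}^2E_6$, and $\Phi_{30}$ for $E_8$. For $E_7$, take whichever of $\Phi_1\Phi_9$ and $\Phi_2\Phi_{18}$ is twice an odd number, and note that $|\bS^F:\bS^F\cap T|=2$.

The elements of $\bA$ inverting $\bS$ form an $F$-stable coset $a'\bS\subseteq a^\bG$, and we may take $a'\in\bA^F$. If $\bG\ne E_7$, then $(a^\bG)^F$ is a single $\bG^F$-class. Indeed, either $\bH$ is connected, or $\bG=D_4$ and $F$ acts with order $3$ on $\bH/\bH^\circ\cong\ZZ_2^2$. If $\bG=E_7$, there are two classes. The set $a'\bS^F$ meets both, because it meets both cosets of $T$. So we may assume that $a$ inverts $\bS$.

For $t\in\bS^F\cap T$ we have $at^2=a^t\in\O$. For all but $O(q^{r-1})$ of these $t$, we have $\C_\bA(t^2)=\bS$. The stabilizer of $a$ and $at^2$ in $G\cap\bA^F$ is then $\C_{\bS^F\cap G}(a)=1$. Each $M_0$-orbit contains $O(1)$ such points, since an element conjugating one of them to another normalizes $\bS$. Their orbits thus cover $\gg q^{r+\dim\bH}\asymp|\O|$ points. By Lemma~\ref{field}, the density of $\Sigma(G)$ is bounded below by a positive constant.

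For $b\in\O\setminus\{a\}$, the groups $\C_\bG(a)^\circ$ and $\C_\bG(b)^\circ$ are distinct maximal connected subgroups, so they generate $\bG$. Apply Lemma~\ref{mixing} in the simply connected cover of $\bG$. For the family of neighborhoods in $\Sigma(G)$, it gives $\rho(a,b)=o(1)$. Now use (\ref{count}).
\qed

\subsection{Actions with $\bH^\circ=A_7$ and $\bG^F\le G$}
Let $\bG=E_7$ and $\bG^F\le G$. Every maximal torus of $\bG^F$ has even order, so the previous construction gives no bases. We look for them in parabolic subgroups instead. The model is $\PGL(2,q)$ acting on pairs of projective points, where two pairs form a base when they share one point \cite{BG}.

Let $V$ be the $56$-dimensional symplectic module for the simply connected cover of $\bG$. A lift of $b\in a^\bG$ has two Lagrangian eigenspaces $V_b^\pm$, which are interchanged by $\C_\bG(b)$. As $A_7$-modules they are the exterior square of the natural module and its dual. Let $E_b^\pm$ be the orbit of highest weight lines in $V_b^\pm$ under $\C_\bG(b)^\circ$. It is irreducible and spans $V_b^\pm$. It contains all weight lines in $V_b^\pm$ of every maximal torus containing $b$.

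\begin{lem}\label{rational}
For every $b\in\O$, the spaces $V_b^+$ and $V_b^-$ are $F$-stable.
\end{lem}
\demo We may take $b=a$. It suffices to find a subspace of odd dimension stable under $a$ and $F$. Such a subspace meets $V_a^+$ and $V_a^-$ in different dimensions, so $F$ cannot interchange them.

Let $\{a,c\}$ be a base, and let $ac=su$ be the Jordan decomposition. Then $\C_\bG(a)\cap\C_\bG(c)$ is finite. The involution $a$ acts without nontrivial fixed points on $\C_\bG(ac)^F$, so this group has odd order. Hence $s$ has odd order, $\bN=\C_\bG(s)$ is connected, and $|\Z(\bN)^F|$ is odd.

By the Borel-Tits theorem, $u$ lies in the unipotent radical $\bR$ of a parabolic subgroup $\bQ$ of $\bN$ which is stable under $a$ and $F$. We claim that $\bQ$ is a Borel subgroup. Choose an $a$-stable Levi factor $\bJ$. Let $n^\pm$, $j^\pm$ and $e^\pm$ be the dimensions of the $(\pm1)$-eigenspaces of $a$ on the Lie algebras of $\bN$, $\bJ$ and $\bR$. The group $\C_\bQ(a)$ acts on the $e^-$-dimensional variety of elements of $\bR$ inverted by $a$, and the stabilizer of $u$ is finite. So $e^-\ge j^++e^+$. The Lie algebra of the opposite radical is dual to that of $\bR$, and hence
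$$n^--n^+=j^--j^++2(e^--e^+)\ge\dim\bJ.$$
But $n^--n^+\le{\rm rank}\,\bN$ for any automorphism of order at most $2$ of a reductive group. So $\bJ$ is a torus, as claimed.

The group $\Z(\bN)/\Z(\bN)^\circ$ is cyclic, and its order is odd because $|\Z(\bN)^F|$ is odd. From the extended Dynkin diagram, $\bN$ is therefore a Levi subgroup or has type $A_2A_5$ or $A_2^3T_1$. The last type is impossible, as $q\pm1$ is even. For type $A_2A_5$, the module $V$ is a sum of three irreducible modules, of dimensions $18$, $18$ and $20$. Then the fixed space of $\bR$ has dimension $3$, as required.

Finally, let $\bN$ be a Levi subgroup, with simple roots $\a_j$ ($j\in J$) in Bourbaki's labeling. The $2$-torsion subgroup $B$ of the torus $\Z(\bN)$ is generated by the elements $\omega_j^\vee(-1)$ with $j\notin J$. Squaring a lift defines an $F$-invariant homomorphism $B\to\{\pm1\}$. It is trivial, because $F-1$ is injective, and hence surjective, on $B$. On the other hand, $\omega_j^\vee(-1)$ lifts to an element of order $4$ for $j=2,5,7$. Thus $\{2,5,7\}\subseteq J$.

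Let $V_0$ be the sum of the weight spaces of $V$ for the weights in the rational span of the roots of $\bN$. It is stable under $a$ and $F$. It is nonzero, since $\frac12(\a_2+\a_5+\a_7)$ is a weight of $V$. Its weights are minuscule, of multiplicity one, and congruent modulo the root lattice of $\bN$. So $V_0$ is irreducible, and the fixed space of $\bR$ on $V_0$ has dimension $1$.
\qed

\begin{lem}\label{sparse}
Any two distinct $a,b\in\O$ have a common neighbor in $\Sigma(G)$.
\end{lem}
\demo \emph{Step 1: a Levi subgroup.} Since $a\ne b$, we may label the eigenspaces so that $V_a^+\ne V_b^\pm$ and $V_b^+\ne V_a^\pm$. Consider the following conditions on a pair of lines $(v,w)\in E_a^+\times E_b^+$: they are not orthogonal, $b$ moves $v$, and $a$ moves $w$. Each condition is open and nonempty. By Lemma~\ref{rational}, some $F$-stable pair satisfies all three.

The stabilizers of $v$ and $w$ are then opposite parabolic subgroups, with common Levi factor $\bL$ of type $E_6T_1$. Let $\bP=\bU\bL$ be the stabilizer of $v$; its unipotent radical $\bU$ is a $27$-dimensional $\bL$-module. Write $a=u\bar a$, with $u\in\bU$ and $\bar a\in\bL$. Then $u\ne1$, the element $\bar a$ inverts $u$, and $a$ is $\bU^F$-conjugate to $\bar a$. Define $\bar b\in\bL$ in the same way, using the stabilizer of $w$.

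Put $Y=a^\bG\cap\bL$. Any $t\in Y$ lies in a maximal torus of $\bL$, so $v$ lies in $E_t^+\cup E_t^-$, which is one $\C_\bG(t)$-orbit. Hence the elements of $Y$ are conjugate under $\bP$, and so under $\bL$. The group $\bK=\C_\bL(\bar a)$ is a Levi subgroup $A_1A_5T_1$ of $\C_\bG(\bar a)^\circ$, of dimension $39$. Thus $Y\cong E_6/A_1A_5$ has dimension $40$, the group $(\bL')^F$ is transitive on $Y^F$, and $Y^F\subseteq\O$. The two eigenspaces of $\bar a$ on $\bU$ are irreducible $\bK$-modules, of dimensions $12$ and $15$. In particular, the $\bK$-orbit of $u$ spans the $(-1)$-eigenspace $\bU^-$.

\medskip
\emph{Step 2: an invariant family on $Y^F$.} Choose mutually orthogonal roots $\b_1,\b_2,\b_3$ of $\bU$. The roots orthogonal to all three give a subgroup $\bD\le\bL'$ of type $D_4$, with maximal torus $\bS$. The group $\C_\bG(\bS)$ is a Levi subgroup with roots $\pm\b_i$ and center $\bS$. The stabilizer of this $D_4$ in $W(E_6)$ acts on $\bS$ as $W(F_4)$. Twisting by a Coxeter element of $W(F_4)$, we may arrange that $\bD$ and $\bS$ are $F$-stable and that $|\bS^F|=q^4-q^2+1$.

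Let $n\in\bD^F$ be an involution inverting $\bS$, and let $z$ be the involution in $\Z(\bL)$. Then $nz$ inverts both $\bS$ and $\bU_0=\bU_{\b_1}\bU_{\b_2}\bU_{\b_3}$. It induces an automorphism of order $2$ on each group $\lg\bU_{\pm\b_i}\rg$, so it inverts a maximal torus of $\bG$. Hence $nz\in Y^F$. After conjugating $\bS$ in $\bL^F$, we may assume that $nz=\bar a$.

Call $s\in\bS^F$ \emph{good} if $\C_\bG(s)=\C_\bG(\bS)$ and the trace of $s$ on ${\rm Lie}(\bG)$ generates the field $\FF_q$. This trace is not constant on $\bS$, since the roots of $\bD$ are $\bS$-weights of multiplicity one. So all but $O(q^{7/2})$ elements are good. Put
$$\Delta(\bar a)=\{(\bar as)^h\mid s\text{ good},\ h\in\bK^F\}\subseteq Y^F.$$
If $(s,h)$ and $(s',h')$ give the same point, then $hh'^{-1}\in\N_\bK(\bS)$. This group has dimension $3$, because $\C_\bL(\bS)$ is a maximal torus. Hence $|\Delta(\bar a)|\gg q^{4+39-3}=q^{40}$.

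The $(\bL')^F$-conjugates of $\Delta(\bar a)$ form an invariant family on $Y^F$ whose density is bounded below. The stabilizers in $\bL'$ of distinct points of $Y$ are distinct maximal subgroups $A_1A_5$. By Lemma~\ref{mixing} and (\ref{count}), or trivially if $\bar a=\bar b$, we get
\begin{equation}\label{many}
|\Delta(\bar a)\cap\Delta(\bar b)|\gg q^{40}.
\end{equation}

\emph{Step 3: all but $O(q^{39})$ points of $\Delta(\bar a)$ are adjacent to $a$.} Let $c=(\bar as)^h$, so that $ac=us^h$. Let $u_0$ be the component of $u^{h^{-1}}$ in $\bU_0$, for the decomposition $\bU=\bU_0\times[\bU,\bS]$. Since $\bU_0\le\bU^-$, none of the three root coordinates of $u_0$ vanishes identically as a function of $h\in\bK$. So there are $O(q^{42})$ pairs $(s,h)$ for which some coordinate is zero. Multiplying $h$ on the left by the $3$-dimensional torus $\C_\bK(\bS)^\circ$ changes neither this condition nor $c$. These pairs therefore give $O(q^{39})$ points $c$.

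Suppose that all three coordinates are nonzero. Then $u_0$ is regular unipotent in $\C_\bG(s)$, so $\C_\bG(u_0s)=\bU_0\times\bS$. As $ac$ is $\bU$-conjugate to $(u_0s)^h$, we have $\C_\bG(ac)\le\bU\bS^h$.

Let $g\in G$ centralize $a$ and $c$. The trace of $ac$ on ${\rm Lie}(\bG)$ equals that of $s$ and generates $\FF_q$, so $g\in\bG^F$. The image of $g$ in $(\bS^h)^F$ has odd order and is both centralized and inverted by $\bar a$. Hence $g\in\bU$. Then $g$ centralizes $s^h$, so it lies in $\bU_0^h$, which $a$ inverts. Thus $g=1$.

\medskip
The same argument, with the opposite radical and the roots $-\b_i$, applies to $b$ and $\Delta(\bar b)$. By (\ref{many}), the points $a$ and $b$ have a common neighbor.
\qed

\subsection{The proof of Theorem~\ref{exceptional}}
Apply Proposition~\ref{maximal}. If $\bH$ is split symmetric, the conclusion is Lemma~\ref{dense} or Lemma~\ref{sparse}. In all other cases, Lemmas~\ref{ab} and~\ref{generic} show that $\Sigma(G)$ has valency greater than $|\O|/2$ for large $q$, so any two neighborhoods meet.
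\qed

\begin{thebibliography}{99}\small
\bibitem{BG} T.C. Burness and M. Giudici, On the Saxl graph of a permutation group, Math. Proc. Cambridge Philos. Soc. 168 (2020).
\bibitem{BGS} T.C. Burness, R.M. Guralnick and J. Saxl, On base sizes for algebraic groups, J. Eur. Math. Soc. 19 (2017).
\bibitem{BH} T.C. Burness and H.Y. Huang, On the Saxl graphs of primitive groups with soluble stabilisers, Algebr. Comb. 5 (2022).
\bibitem{CD1} H. Chen and S. Du, On the Burness-Giudici conjecture, Comm. Algebra 51 (2023).
\bibitem{CD} H. Chen and S. Du, The Burness-Giudici conjecture on primitive groups with socle $\Ree(q)$ and $\Sz(q)$, arXiv:2512.22461.
\bibitem{CDL1} H. Chen, S. Du and W. Li, The Burness-Giudici conjecture on some primitive groups with socle $\PSU(3,q)$, arXiv:2512.22456.
\bibitem{CDL} H. Chen, S. Du and W. Li, The Burness-Giudici conjecture on primitive groups with socle $\PSU(3,q)$, arXiv:2512.22459.
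\bibitem{CST} D.A. Craven, D.I. Stewart and A.R. Thomas, A new maximal subgroup of $E_8$ in characteristic $3$, Proc. Amer. Math. Soc. 150 (2022).
\bibitem{Ge} P. G\'erardin, Weil representations associated to finite fields, J. Algebra 46 (1977).
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., 1998.
\bibitem{Go} W.T. Gowers, Quasirandom groups, Combin. Probab. Comput. 17 (2008).
\bibitem{Kl} P.B. Kleidman, The maximal subgroups of the Steinberg triality groups ${}^3D_4(q)$ and of their automorphism groups, J. Algebra 115 (1988).
\bibitem{LaS} V. Landazuri and G.M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, J. Algebra 32 (1974).
\bibitem{LLS} R. Lawther, M.W. Liebeck and G.M. Seitz, Fixed point spaces in actions of exceptional algebraic groups, Pacific J. Math. 205 (2002).
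\bibitem{LS1} M.W. Liebeck and G.M. Seitz, Maximal subgroups of exceptional groups of Lie type, finite and algebraic, Geom. Dedicata 35 (1990).
\bibitem{LS2} M.W. Liebeck and G.M. Seitz, A survey of maximal subgroups of exceptional groups of Lie type, in: Groups, Combinatorics and Geometry (Durham, 2001), World Scientific, 2003.
\bibitem{LS3} M.W. Liebeck and G.M. Seitz, The maximal subgroups of positive dimension in exceptional algebraic groups, Mem. Amer. Math. Soc. 169 (2004).
\bibitem{LSh} M.W. Liebeck and A. Shalev, Simple groups, permutation groups, and probability, J. Amer. Math. Soc. 12 (1999).
\bibitem{RT} A. Rizzoli and A.R. Thomas, Common neighbour conjectures for Saxl graphs fail at every base size, arXiv:2609.01367.
\bibitem{SX} P. Sarnak and X. Xue, Bounds for multiplicities of automorphic representations, Duke Math. J. 64 (1991).
\bibitem{SF} W.A. Simpson and J.S. Frame, The character tables for ${\rm SL}(3,q)$, $\SU(3,q^2)$, $\PSL(3,q)$, $\PSU(3,q^2)$, Canad. J. Math. 25 (1973).
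\bibitem{TZ} P.H. Tiep and A.E. Zalesskii, Minimal characters of the finite classical groups, Comm. Algebra 24 (1996).
\bibitem{Wa} H.N. Ward, On Ree's series of simple groups, Trans. Amer. Math. Soc. 121 (1966).
\end{thebibliography}
\end{document}
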